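# Price's Law on a Subextremal Kerr Black Hole, Uniformly in the Support of the Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on every Kerr spacetime with $|a|<M$, a solution to $\Box_{g_K}\Phi=0$ with data supported in $\{r\le R\}$ obeys $|\Phi|\le CE\,\tau^{-1}(\tau-r-R)^{-2}$ at time $\tau$, once $\tau-r-R\ge C_0\log\tau$. Here $E$ is an unweighted Sobolev norm of the data, and the constants do not depend on $R$. The bound is sharp, and we identify the leading term. This extends Price's law to sources and observers that are both arbitrarily far from the black hole.

## 1. Introduction

Decay estimates for the scalar wave equation $\Box_{g_K}\Phi=0$ are the model for the linear estimates behind the stability of Kerr spacetimes, for which proofs in the full subextremal range have recently appeared [H2], [Sz]. Luk [L] used a scaling vector field to show that for $|a|\ll M$,
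$$|\Phi|\le C E\,(t^*)^{-3/2+\epsilon}$$
on compact sets of $r$. The sharp rate for localized data, predicted by Price [Pr], is $(t^*)^{-3}$. It is now known for all $|a|<M$, together with the leading coefficient [H1], [AAG].

In these results the constant depends either on the support of the data or on a weighted norm of the data. For a bump at distance $R$ from the black hole, such a norm grows like a power of $R$. The results therefore do not determine the size of the tail when the time is comparable to $R$. Here we remove this dependence.

**Theorem 1.** *Let $|a|<M$, and let $\Box_{g_K}\Phi=0$ with smooth data supported in $\{r\le R\}$. The following hold at all points $(t^*,x)=(\tau,x)$ with $s:=\tau-r-R\ge C_0\log\tau$.*

1. *Uniform Pointwise Decay*
$$\sum_{i\le j}|D^i\Phi|\le \frac{CE}{\tau s^2}.$$
2. *Uniform Asymptotics*
$$\Big|\Phi+\frac{2M}{\pi}\int\frac{\tau\,dq(x')}{(\tau^2-|x-x'|^2)^2}\Big|\le \frac{CE\log(2+r+R)}{\tau s^3}.$$

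*Here $E$ is an unweighted $W^{k,1}$ norm of the data, and $q$ is the density of the conserved charge of the data. The constants do not depend on $R$.*

Section 5 contains the precise statement, which also shows that the first bound is attained. A light ray from radius $R$ that passes close to the black hole reaches radius $r$ at time about $r+R$. The theorem thus applies from a logarithmic delay after this front. For bounded $r$ and $R$ it reduces to Price's law.

We outline the proof. We write $\Phi$ as a Fourier integral and move the contour to the line $\operatorname{Im}\sigma=-\gamma$. What remains is an integral along the branch cut $\sigma=-i\kappa$, $0<\kappa\le\gamma$. Bounds for the resolvent on a fixed compact set are known [St]. Two further estimates are needed, both uniform in the angular momentum $\ell$, since arbitrarily large $\ell$ contribute as $r,R\to\infty$.

First, we show that the jump of the resolvent across the cut is, mode by mode, approximately
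$$-4M\kappa^2(-1)^\ell\, i_\ell(\kappa r)\,i_\ell(\kappa r'),$$
where $i_\ell$ is the modified spherical Bessel function. We continue the outgoing solution from negative to positive $r$ along circles that avoid the turning points. The jump is then determined by a monodromy, and the Bessel addition formula sums the modes.

Second, we show that on the line the resolvent is at most $e^{\gamma(r+r')}$ times a polynomial. The exponent must be exact in order to reach the front. We rotate $r$ into the complex plane by an angle that depends on $\ell$, prove coercivity there, and return to real $r$ by an energy inequality. On this line the angular operator is not self-adjoint, and we use Crouzeix's theorem [Cr] in place of an eigenfunction expansion.

The problem has a long history. Integrated decay was proved for $|a|\ll M$ in [DR], [TT], [AB], and for $|a|<M$ in [DRSR]. Moschidis [Mo] obtained the rate $(t^*)^{-3/2}$ on general asymptotically flat spacetimes. Upper bounds with Price's rate are due to Donninger–Schlag–Soffer [DSS], Tataru [Ta] and Metcalfe–Tataru–Tohaneanu [MTT]. Leading terms on Kerr were found by Hintz [H1] and Angelopoulos–Aretakis–Gajic [AAG]. See Luk–Oh [LO] for dynamical spacetimes.

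The kernel in Theorem 1 is not new. It goes back to DeWitt and DeWitt [DD], and Poisson [Po, (1.4)] derived it to first order in the potentials of a weakly curved spacetime. Our contribution is to prove, with a uniform error, that it governs the tail on a black hole.

The branch cut method is due to Leaver [Le]. Expansions along the cut for individual modes appear in [An], [CKO], [CKNO], [RDP]. Guillarmou–Hassell–Sikora [GHS] described the low energy resolvent jointly in both variables on asymptotically conic manifolds, a class which does not include Kerr. The Kerr resolvent was continued by Stucker [St] and Gajic–Warnick [GW]. Our rotation of $r$ is a form of complex scaling [SZ].

Sections 2–4 collect the geometry, the notation and the results that we quote. Section 5 states the main theorem. Sections 6 and 7 prove the two estimates above, and Section 8 combines them.

## 2. Geometry of Kerr Spacetime

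### 2.1 Kerr Coordinates

Let $(t,r,\theta,\phi)$ be Boyer–Lindquist coordinates, and put
$$\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-),\qquad \rho^2=r^2+a^2\cos^2\theta .$$
Define $t^*=t+h_1(r)$ and $\phi^*=\phi+h_2(r)$ by
$$h_1'=2Mr\chi_0/\Delta,\qquad h_2'=a\chi_0/\Delta,\qquad h_1=h_2=0\ \text{ for } r\ge4M.$$
Here $0\le\chi_0\le1$ is smooth, equals $1$ for $r\le 3M$, and vanishes for $r\ge 4M$. These coordinates are regular at the event horizon, and $\Sigma_\tau=\{t^*=\tau,\ r\ge r_+\}$ is spacelike. We write $\omega=(\theta,\phi^*)\in\mathbb S^2$ and $x=r\omega\in\mathbb R^3$. The volume form is $\rho^2dt^*dr\,d\omega$.

### 2.2 Separation of Variables

Let $P(\sigma)=-\rho^2e^{i\sigma t^*}\Box_{g_K}e^{-i\sigma t^*}$. On functions with azimuthal number $m$,
$$P=\mu\mathcal L\mu^{-1}+B,\qquad \mu=e^{i\sigma h_1-imh_2},\qquad B=-\Delta_{\mathbb S^2}+a^2\sigma^2\sin^2\theta,$$
$$\mathcal L=-\partial_r\Delta\partial_r-\frac{\sigma^2(r^2+a^2)^2}{\Delta}+\frac{4Mam\sigma r-a^2m^2}{\Delta}.$$
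The radial equation is
$$(\mathcal L+\lambda)\psi=0,\tag{1}$$
and its Wronskian is $W(\psi_1,\psi_2)=\Delta(\psi_1'\psi_2-\psi_1\psi_2')$.

We regard $\sigma$, and $r$ with $|r|\ge4M$, as points of the logarithmic cover. The *outgoing solution* $u(r;\sigma,\lambda)$ of (1) is determined by
$$u=e^{i\sigma r}r^{2iM\sigma-1}(1+O(r^{-1}))\tag{2}$$
as $r\to\infty$ in closed subsectors of $-\pi<\arg(\sigma r)<2\pi$. It is holomorphic in $(\sigma,\lambda)$ [O, Ch. 7].

### 2.3 A Liouville Coordinate

For complex parameters $|\alpha|\le1$ and $|\beta|\le a^2+1$, and for large $|r|$, set
$$H=1+\frac{4M\alpha r-\beta}{\Delta},\qquad \frac{d\xi}{dr}=\Big(\frac H\Delta\Big)^{1/2},\qquad \varrho=e^\xi,\qquad p=(H\Delta)^{1/4}.$$
We normalize $\xi$ by $\xi-\log r\to0$. Expanding at infinity gives
$$r=\varrho+M+2M\alpha+O(\varrho^{-1}),\qquad p=\varrho^{1/2}(1+O(\varrho^{-1})),$$
$$\frac{(r^2+a^2)^2}{H\Delta}=\varrho^2+4M\varrho+b_1,\qquad \frac{p_{\xi\xi}}p-\frac1{4H}=\frac{b_2}\varrho .$$
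The remainders, including $b_1$ and $b_2$, are bounded holomorphic functions of $(\varrho^{-1},\alpha,\beta)$, and they are real for real arguments. For $w=p\psi$, equation (1) becomes
$$w_{\xi\xi}=Qw,\qquad Q=\frac1H\Big(\lambda+\frac14+\frac{4Mam\sigma r-a^2m^2}{\Delta}\Big)-\sigma^2(\varrho^2+4M\varrho+b_1)+\frac{b_2}{\varrho}.\tag{3}$$
The Wronskian becomes $\partial_\xi w_1\,w_2-w_1\partial_\xi w_2$, which we also denote by $W(w_1,w_2)$.

## 3. Notations

$D$ denotes a derivative in $(t^*,x)$, and Sobolev norms are taken in $x$ on $\{r\ge r_+\}$. We fix the number $j$ of derivatives to be estimated. Constants, including those in $\lesssim$, $\sim$ and $O(\cdot)$, may depend on $M$, $a$ and $j$. They never depend on $\ell$, $m$, $\sigma$ or the positions of source and observer. We write $X=|\varrho|$.

For data $(\Phi_0,\Phi_1)=(\Phi,\partial_{t^*}\Phi)|_{\Sigma_0}$, smooth up to the horizon, put
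$$E_k=\|\Phi_0\|_{W^{k,1}}+\|\Phi_1\|_{W^{k,1}},\qquad dq=(n_{\Sigma_0}\Phi)\,d\mathrm{vol}_{\Sigma_0}+\Phi_0\,dA\big|_{r=r_+}.$$
Here $n_{\Sigma_0}$ is the future unit normal, and $dA=(r_+^2+a^2)d\omega$ is the area measure of the horizon sphere. The divergence theorem shows that the total mass of the corresponding measure on $\Sigma_\tau$ is conserved.

With $i_\ell(z)=(\pi/2z)^{1/2}I_{\ell+1/2}(z)$, so that $i_0(z)=z^{-1}\sinh z$, define
$$G(\tau,x,x')=-\frac{2M}\pi\frac{\tau}{(\tau^2-|x-x'|^2)^2}=-\frac M\pi\int_0^\infty e^{-\kappa\tau}\kappa^2\,i_0(\kappa|x-x'|)\,d\kappa .\tag{4}$$
The function $i_0(\kappa|x|)$ is the average of $e^{\kappa x\cdot e}$ over $e\in\mathbb S^2$. Its derivatives of order $i$ are therefore bounded by $\kappa^ii_0(\kappa|x|)$. We will also use, for integers $n\ge2$ and $0\le d<\tau$,
$$\int_0^\infty e^{-\kappa\tau}\kappa^ni_0(\kappa d)\,d\kappa=\frac{(n-1)!}{2d}\Big(\frac1{(\tau-d)^n}-\frac1{(\tau+d)^n}\Big)\lesssim\frac1{\tau(\tau-d)^n}.\tag{5}$$

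## 4. The Cutoff Resolvent

We quote two results about Kerr. The first is the boundedness theorem of [DRSR]: for solutions with decaying data, $\sup_{t^*\ge0}\sum_{i\le j}|D^i\Phi|$ is bounded by $\|\Phi_0\|_{H^k}+\|\Phi_1\|_{H^k}$ for some $k$.

The second concerns $\mathcal R(\sigma)=P(\sigma)^{-1}$, which is defined on Sobolev spaces for $\operatorname{Im}\sigma\gg1$.

**Proposition 1** (Stucker [St]). *For every $k$ there are $\gamma>0$, $k'$ and $N$ such that the following holds for every $R'$. As a map from $H^{k'}$ functions supported in $\{r\le R'\}$ to $H^k(r\le R')$, the operator $\mathcal R(\sigma)$ continues holomorphically to a neighborhood, in the logarithmic cover, of*
$$\mathcal D=\{-\pi/2\le\arg\sigma\le3\pi/2,\ \operatorname{Im}\sigma\ge-\gamma\}.$$
*Its norm is at most $C_{R'}\langle\sigma\rangle^N$ on $\mathcal D\cap\{|\operatorname{Im}\sigma|\le\gamma\}$.*

The meromorphic continuation is Theorem 1.1 of [St]. For small $\gamma$, poles are excluded by Theorems 1.4 and 1.6 there, by mode stability [Wh], [SR], and by discreteness. Those two theorems are deduced from the high and low energy estimates in Sections 5 and 6 of [St]. Restricting these estimates to the region where no complex scaling takes place gives the bound for large and small $|\sigma|$. For intermediate $|\sigma|$ it follows by compactness. We are free to decrease $\gamma$.

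Fix $m$. Let $\Pi_n(\sigma)$ be the finite rank Riesz projection of $B$ for the circle $|\lambda|=(n+1)^2$. This circle has distance $n+1$ from the spectrum of $-\Delta_{\mathbb S^2}$. Hence, on any bounded set of $\sigma$ and for large $n$, the projection $\Pi_n$ is holomorphic, and the resolvent identity gives $\|\Pi_n(\sigma)-\Pi_n(0)\|\lesssim|\sigma|^2/n$. Thus $\Pi_n\to1$ strongly. Since $\Pi_n$ commutes with $B$, the convergence also holds in the graph norm of every power of $B$. On the range of $\Pi_n$ we define $u(r;B)$ by the holomorphic functional calculus.

**Proposition 2.** *Let $\sigma\in\mathcal D$, and let $n$ be large.*

1. *$\mathcal R$ commutes with $B$ and $\Pi_n$.*
2. *If $f$ is smooth and compactly supported, then $v=\Pi_n\mathcal Rf$ satisfies $u(r;B)v'=u'(r;B)v$ for large $r$.*
3. *If $v$ is smooth, takes values in the range of $\Pi_n$, and equals $u(r;B)v_0$ for large $r$, then $v=\mathcal RPv$.*

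*Proof.* First let $\operatorname{Im}\sigma\gg1$. Then $P$ is invertible on Sobolev spaces and $u$ decays exponentially, which gives 1 and 3. For 2, the quantity $\Delta(u(r;B)v'-u'(r;B)v)$ is constant for large $r$ and tends to zero.

Statements 1 and 2 extend to $\mathcal D$ by analytic continuation. For 3, embed $v$ in the holomorphic family
$$(1-\chi)v+\chi\,u(r;\sigma,B(\sigma))\Pi_n(\sigma)v_0,$$
where $\chi$ cuts off to large $r$. The image of this family under $P(\sigma)$ has fixed compact support, so analytic continuation applies again. ∎

## 5. Statement of Main Theorem

**Main Theorem.** *Let $|a|<M$ and $j\ge0$. There exist $k$, $C_0$ and $C$ with the following property. Let $\Box_{g_K}\Phi=0$, with smooth data supported in $\{r_+\le r\le R\}$, and set*
$$\Phi_\sharp(\tau,x)=\int G(\tau,x,x')\,dq(x').$$
*Suppose that $\tau\ge2$ and $s=\tau-r-R\ge C_0\log\tau$. Then the following hold at $(\tau,x)$, up to and including the event horizon.*

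1. *Uniform Pointwise Decay*
$$\sum_{i\le j}|D^i\Phi|\le CE_k\,\tau^{-1}s^{-2}.$$
2. *Uniform Asymptotics*
$$\sum_{i\le j}|D^i(\Phi-\Phi_\sharp)|\le CE_k\log(2+r+R)\,\tau^{-1}s^{-3}.$$
3. *Sharpness. For every large $R$ there are nonzero data supported in $\{r\le R\}$, and a direction $\omega$, such that for all $\tau$ and $r$ as above*
$$|\Phi(\tau,r\omega)|\ge C^{-1}E_k\,\tau^{-1}s^{-2}.$$

The theorem also applies to data without compact support. The following consequence requires no regularity with respect to the scaling or rotation vector fields, which are used in [L].

**Corollary 3.** *Let $|a|<M$ and $0\le b\le3$. For large $\tau$ and $r\le\tau/4$,*
$$\sum_{i\le j}|D^i\Phi|\le C\tau^{-b}\sum_{i\le k}\|r^bD_x^i(\Phi_0,\Phi_1)\|_{L^2}.$$

## 6. Estimates on the Branch Cut

Let $\sigma=-i\kappa$ with $0<\kappa\le\gamma$. The subscripts $+$ and $-$ refer to $\arg\sigma=-\pi/2$ and $\arg\sigma=3\pi/2$.

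The operator $B$ is now self-adjoint. It has orthonormal eigenfunctions $S_{\ell m}$, with eigenvalues $\lambda=\ell(\ell+1)+O(\kappa^2)$. Put
$$\nu=\ell+\tfrac12,\qquad\eta=2M\kappa,\qquad z=\kappa X,\qquad N(w)=|w|+\frac{|w_\xi|}{\nu+z}.$$
In Section 2.3 take $\alpha=0$ and $\beta=a^2m^2/\nu^2$. Then $\varrho$ is real for real $r$, and
$$Q=\nu^2+\kappa^2\varrho^2+2\eta\kappa\varrho+e_0+O(\kappa^2),\qquad |e_0|\lesssim\nu/X.\tag{6}$$
Here $e_0=b_2/\varrho+4Mam\sigma r/(H\Delta)$ is holomorphic in $\varrho^{-1}$. We choose $R_0$ large, then $R_1\gg R_0$, and finally $\gamma$ small.

### 6.1 Comparison with Bessel Functions

Let $y_I=zI_\nu'/I_\nu$ and $y_K=-zK_\nu'/K_\nu$. The standard bounds on ratios of Bessel functions (see [Am]) and the Wronskian identity give
$$\max(\nu,z-2\nu)\le y_I,y_K\le\nu+z,\qquad I_\nu K_\nu(y_I+y_K)=1 .$$
In particular $y_I,y_K\sim\nu+z$ and $I_\nu K_\nu\sim(\nu+z)^{-1}$. Moreover $z^{-\nu}I_\nu$ increases and $z^\nu K_\nu$ decreases. Set
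$$g_1=I_\nu(z)(1+z/\nu)^{\eta},\qquad g_2=K_\nu(z)(1+z/\nu)^{-\eta},\qquad g_3=K_\nu(z)(1+z/\nu)^{\eta}.$$

**Proposition 4.** *Equation (3) has solutions $w_1,w_2$ on $\operatorname{Im}\xi=0$, and $w_3$ on $\operatorname{Im}\xi=\pi$, such that $w_i/g_i\to1$ as $X\to\infty$ and*
$$N(w_i-g_i)\lesssim(\kappa+X^{-1})g_i .$$
*The estimate holds for $X\ge R_0$, except that for $i=1$, $\ell=0$ we claim it only for $z\ge1$.*

*Proof.* In this proof $\xi$ denotes the real part of the variable, and primes are $\xi$-derivatives. Let $d=\eta z/(\nu+z)$. Then
$$g_i''/g_i=\nu^2+z^2\pm2yd+O(d^2+d'),$$
where $y=y_I$ for $i=1$ and $y=y_K$ otherwise. The sign is $+$ for $i=1,2$ and $-$ for $i=3$. It agrees with the sign of the term $2\eta\kappa\varrho=\pm2\eta z$ in (6).

Since $0\le\nu+z-y\le3\nu$ and $z\ge\kappa$, the error $\varepsilon=Q-g_i''/g_i$ satisfies
$$\frac{|\varepsilon|}{\nu+z}\lesssim\frac{\kappa z\nu}{(\nu+z)^2}+\frac1X .\tag{7}$$
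The integral of the right side over $[\xi,\infty)$ is $O(\kappa+X^{-1})$.

Write $w=g\varphi$, so that the equation reads $(g^2\varphi')'=\varepsilon g^2\varphi$. For $g=g_2,g_3$ we solve
$$\varphi(\xi)=1+\int_\xi^\infty(\varepsilon g^2\varphi)(\xi')\Big(\int_\xi^{\xi'}g^{-2}\Big)d\xi'.$$
For $g=g_1$, with $\xi_0$ the left endpoint of the stated range, we solve
$$\varphi(\xi)=1-\int_{\xi_0}^\infty(\varepsilon g^2\varphi)(\xi')\Big(\int_{\max(\xi,\xi')}^\infty g^{-2}\Big)d\xi'.$$

Because $|g'/g|\sim\nu+z$, the product of $g(\xi')^2$ with the inner integral is $O((\nu+z(\xi'))^{-1})$. In the second equation there is an additional factor $e^{-2\nu(\xi-\xi')}$ for $\xi'<\xi$, since $g_1'/g_1\ge\nu$. By (7), both equations are contractions in $L^\infty$ when $R_0$ is large and $\gamma$ is small. The same kernel bounds control $\varphi'/(\nu+z)$.

This gives the estimate for $w_2$ and $w_3$. For $w_1$ with $\ell\ge1$ we use $2\nu\ge3$ to integrate the term $1/X$. For $w_1$ with $\ell=0$, the whole integral of (7) over $z\ge1$ is $O(\kappa)$. ∎

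### 6.2 Continuation along Circles

We continue $w_3$ holomorphically to $\operatorname{Re}\xi\ge\log R_0$. It is recessive on $\arg r=\pi$, so it is a multiple of $pu_+$.

**Proposition 5.** *For $R_0\le X\le1/\kappa$ and $0\le\operatorname{Im}\xi\le2\pi$ we have $N(w_3)\sim K_\nu(z)$. Furthermore,*
$$W(w_1,w_2)=1+O(\kappa),\qquad W(w_1,w_3)=e^{i\pi\nu}(1+O(\kappa)),\qquad|W(w_2,w_3)|\lesssim\nu K_\nu(1)^2,\tag{8}$$
*and at $\xi=\log R_1$,*
$$N\big(w_3(\cdot+2\pi i)+w_3\big)\lesssim\kappa^2K_\nu(\kappa R_1).\tag{9}$$

*Proof.* On a vertical segment with $z\le1$ we have $|Q-\nu^2|\lesssim\nu$, and the solutions of $w_{\xi\xi}=\nu^2w$ oscillate. By Duhamel's formula and Gronwall's inequality, transport along a segment of length at most $2\pi$ is bounded in $N$, in both directions. A source $f$ contributes $O(\nu^{-1}\sup|f|)$. This proves the first claim.

On the circle $z=1$ we have $Q=\nu^2+\kappa^2\varrho^2+O(\kappa\nu)$. Proposition 4 and transport therefore give
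$$N\big(w_3-K_\nu(e^{-i\pi}\kappa\varrho)\big)\lesssim\kappa K_\nu(1).$$
Now $K_\nu(e^{-i\pi}z)=e^{i\pi\nu}K_\nu(z)+i\pi I_\nu(z)$. Evaluating the Wronskians at $\varrho=1/\kappa$ gives (8).

For (9), first let $\ell\ge1$. The equation $w_{\xi\xi}=(\nu^2+e_0)w$ has a regular singular point at $\varrho=\infty$. Its recessive Frobenius solution $w_0$ is $\varrho^{-\nu}$ times a holomorphic function of $\varrho^{-1}$. Hence $w_0(\xi+2\pi i)=-w_0(\xi)$. The first integral equation above, with $g=X^{-\nu}$, gives $|w_0|\sim N(w_0)\sim X^{-\nu}$ on $\operatorname{Im}\xi=\pi$.

By (6), $\partial_\xi W(w_3,w_0)=O(z^2)w_3w_0$. Integrate this along $\operatorname{Im}\xi=\pi$ from $z=1$ down to $z_1=\kappa R_1$. Since $K_\nu(z)\le K_\nu(z_1)(z_1/z)^\nu$ and $2\nu\ge3$, we get at $X=R_1$
$$|W(w_3,w_0)|\lesssim K_\nu(z_1)R_1^{-\nu}\Big(\int_{z_1}^1z^2\Big(\frac{z_1}z\Big)^{2\nu}\frac{dz}z+\nu z_1^{2\nu}\Big)\lesssim\kappa^2K_\nu(z_1)R_1^{-\nu}.$$
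So for a suitable constant $c$ we have $N(w_3-cw_0)\lesssim\kappa^2K_\nu(z_1)$ at $\varrho=e^{i\pi}R_1$. On the circle $X=R_1$ the two equations differ by $O(\kappa^2)$, so this bound persists around the circle. This gives (9).

For $\ell=0$, equation (1) on this circle reads $(\Delta\psi')'=O(\kappa^2)\psi$. The solutions $1$ and $\log\frac{r-r_+}{r-r_-}$ of the unperturbed equation are single valued there. Since $p$ changes sign after one turn, (9) follows. ∎

### 6.3 Estimates near the Event Horizon

The indicial exponents of $\mu\mathcal L\mu^{-1}+\lambda$ at $r_+$ are $0$ and a number with real part $4Mr_+\kappa/(r_+-r_-)\in(0,\frac14]$. So there is a nonzero solution $U=U_{\ell m}$ that is smooth at $r_+$, and it is unique up to a factor. Put
$$J=\mu^{-1}U,\qquad w_J=(2\kappa/\pi)^{1/2}pJ,\qquad \mathcal I_\ell(r)=(2+r)^\eta\, i_{\max(\ell-1,0)}(\kappa(r+C_1)),$$
where $C_1$ is a large constant.

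**Proposition 6.** *$U$ can be normalized so that $w_J=a_1w_1+a_2w_2$ with $a_1=1+O(\kappa)$, and so that*
$$W(w_J,w_3)=e^{i\pi\nu}(1+O(\kappa)),\qquad N(w_J)\lesssim I_\nu(\kappa R_1)\ \text{ at }X=R_1.\tag{10}$$
*With this normalization,*
$$\|U-\delta_{\ell0}\|_{C^j([r_+,2R_1])}\lesssim\kappa\,2^{-\ell}\,\mathcal I_\ell(r_+),\tag{11}$$
$$|U|\lesssim\mathcal I_\ell(r),\qquad|U-i_\ell(\kappa r)|\lesssim\kappa\log(2+r)\,\mathcal I_\ell(r)\qquad(r\ge r_+).\tag{12}$$

*Proof.* *The case $\ell\ge1$.* Let $\psi_3=w_3/p$. Apply $\mathcal R_+$ to $fS_{\ell m}$, where $f=\chi\overline{\psi_3}$ and $\chi\ge0$ is a fixed bump supported in $[2R_0,2R_0+1]$. The result equals $c\,US_{\ell m}$ for $r\le2R_0$. By Proposition 2 it is a multiple of $\psi_3S_{\ell m}$ for large $r$. Integrating its Wronskian with $\psi_3$ gives
$$c\,W(J,\psi_3)=\int\chi|\psi_3|^2dr\ne0 .$$
We may therefore normalize $U$ by $W(w_J,w_3)=W(w_1,w_3)$.

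On a fixed compact interval in $\{r\ge4M\}$, the Cauchy data, the $L^2$ norms and the $C^{k'}$ norms of a solution of (1) are equivalent up to factors $C^\nu$. This follows from Gronwall's inequality. Proposition 5 then gives
$$\|fS_{\ell m}\|_{H^{k'}}\le C^\nu K_\nu(\kappa R_0),\qquad \int\chi|\psi_3|^2dr\ge C^{-\nu}K_\nu(\kappa R_0)^2 .$$
Proposition 1 now yields
$$\|U\|_{C^{j+1}([r_+,2R_0])}\le C^\nu\kappa^{-1/2}K_\nu(\kappa R_0)^{-1}\le C^\nu i_\ell(\kappa R_0),\tag{13}$$
where $C$ may change between the two bounds.

Evaluating $W(w_1,w_J)$ at $X=R_0$, we find $|a_2|\le C^\nu I_\nu(\kappa R_0)^2$. By the normalization and (8),
$$|a_1-1|\lesssim|a_2W(w_2,w_3)|\le(C\kappa)^{2\nu}\lesssim\kappa .$$
By the monotonicity of $z^{-\nu}I_\nu$ and $z^\nu K_\nu$, we also have $N(a_2w_2)\le(C/X)^{2\nu}g_1$. Choose $R_1\ge2C$. Then
$$N(w_J-g_1)\lesssim(\kappa+X^{-1})g_1\qquad(X\ge R_1),\tag{14}$$
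and (10) follows.

The bound (13) extends to $[r_+,2R_1]$ with a larger $C$. Since $i_\ell(z)\sim z^\ell/(2\ell+1)!!$ for $z\le1$, we obtain (11) by taking $C_1$ large.

*The case $\ell=0$.* Normalize by $U(r_+)=1$. Then $U$ depends analytically on $\kappa$ and equals $1$ when $\kappa=0$. This gives (11).

For $R_1\le r\le2/\kappa$ write $J=i_0(\kappa r)\varphi$. Equation (1) becomes
$$(\Delta i_0^2\varphi')'=O(\kappa^2r)\,i_0^2\varphi,$$
with $\varphi-1$ and $\varphi'$ of size $O(\kappa)$ at $r=R_1$. Two integrations give $\varphi=1+O(\kappa)$ and $r\varphi'=O(\kappa)$. In particular $N(w_J-I_{1/2})\lesssim\kappa$ at $z=1$. Hence $a_1=1+O(\kappa)$ and $a_2=O(\kappa)$. This gives (10), and it gives (14) for $z\ge1$.

*Proof of (12).* Where (14) holds, it says that
$$J=i_\ell(\kappa\varrho)(1+z/\nu)^\eta\big(1+O(\kappa+r^{-1})\big),\qquad\varrho=r+O(1).$$
We have $0\le(1+z/\nu)^\eta-1\le\eta\log(2+r)(2+r)^\eta$. For $\ell\ge1$, each of $i_\ell(z)$, $i_\ell'(z)$ and $i_\ell(z)/z$ is at most $i_{\ell-1}(z)$. For $\ell=0$ we have $i_0'\le i_0$, and $r^{-1}\lesssim\kappa$ when $z\ge1$. These facts give (12) in this region. Elsewhere (12) follows from (11) and the estimate for $\varphi$. ∎

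### 6.4 The Jump of the Resolvent

Let
$$\varpi(r)=1+(r-r_+)^{-1/2},\qquad A_0(\kappa;x,x')=-\frac M\pi\kappa^2i_0(\kappa|x-x'|).$$

**Proposition 7.** *The operator $\frac1{2\pi i}(\mathcal R_+-\mathcal R_-)$ has a kernel $A(\kappa;x,x')$ with respect to $dr'd\omega'$. For $i\le j$,*
$$|D_x^i(A-A_0)|\lesssim\kappa^3\varpi(r')\log(2+r+r')\,\big((2+r)(2+r')\big)^\eta\,i_0(\kappa(r+r'+2C_1)).\tag{15}$$

*Proof.* Let $f(r)$ be smooth and compactly supported, and write $\mathcal R_\pm(fS_{\ell m})=\mu\psi_\pm S_{\ell m}$. Put $W_\pm=W(J,u_\pm)$.

The Wronskian $W(J,\psi_\pm)$ has derivative $J\mu^{-1}f$. It vanishes at $r_+$, because $\Delta\mu^{-2}\to0$ there. By Proposition 2, for large $r$,
$$\psi_\pm=\frac{I_f}{W_\pm}u_\pm,\qquad I_f=\int\mu^{-2}Uf\,dr .$$
The function $\mu(\psi_+-\psi_-)$ is a homogeneous solution that is smooth at $r_+$, so $\psi_+-\psi_-=cJ$ for some $c$.

By (2), both $u_\pm$ are asymptotic to $e^{\kappa r}r^{\eta-1}$ as $r\to+\infty$. By Proposition 6, $J$ is asymptotic to $a_\infty e^{\kappa r}r^{\eta-1}$, where
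$$a_\infty=(2\kappa)^{-1}(\kappa/\nu)^\eta(1+O(\kappa)).$$
Comparing leading terms gives
$$c=\frac{I_f}{a_\infty W_+}\Big(1-\frac{W_+}{W_-}\Big).$$

We compute $W_\pm$. Comparing (2) with $g_3$ on $\arg r=\pi$ gives
$$pu_+=-i(2\kappa/\pi)^{1/2}(\nu/\kappa)^\eta(1+O(\kappa))\,w_3,$$
where the factor in front of $w_3$ is a constant. By (10),
$$W_+=(-1)^\ell(\nu/\kappa)^\eta(1+O(\kappa)).$$
Comparing recessive solutions on $\arg r=-\pi$ gives $u_-(r)=e^{-2\pi i\eta}u_+(e^{2\pi i}r)$. Since $p$ changes sign after one turn, (9), (10) and $\nu I_\nu K_\nu\lesssim1$ give
$$W_-=e^{-2\pi i\eta}W_+(1+O(\kappa^2)).$$
The powers of $\nu/\kappa$ cancel in $a_\infty W_+$, and we obtain $c=-8\pi iM\kappa^2(-1)^\ell I_f(1+O(\kappa))$. Thus
$$A=-4M\kappa^2\sum_{\ell,m}(-1)^\ell(1+O(\kappa))\,U_{\ell m}(r)\,(\mu^{-2}U_{\ell m})(r')\,S_{\ell m}(\omega)\overline{S_{\ell m}(\omega')}.\tag{16}$$

We have $|\mu^{-2}|\lesssim\varpi$, and $|\mu^{-2}-1|\lesssim\kappa\varpi$ when $m=0$. Also $\mu=1$ for $r\ge4M$. Together with (11), this shows that $\mu^{-2}U$ satisfies (12) with an extra factor $\varpi$.

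Choose the phase of $S_{\ell m}$ so that $\langle S_{\ell m},Y_{\ell m}\rangle>0$. For $n\ne\ell$, the eigenvalue equation gives
$$|\langle S_{\ell m},Y_{nm}\rangle|\lesssim\frac{\kappa^2}{|n(n+1)-\ell(\ell+1)|}.$$
Hence $\langle S_{\ell m},Y_{\ell m}\rangle=1+O(\kappa^4)$. Minkowski's inequality and $\sum_m|Y_{nm}|^2=(2n+1)/4\pi$ then give
$$\sum_m|S_{\ell m}(\omega)-Y_{\ell m}(\omega)|^2\lesssim\kappa^4(2\ell+1).\tag{17}$$

The addition formula for spherical Bessel functions reads
$$i_0(\kappa|x-x'|)=4\pi\sum_{\ell,m}(-1)^\ell i_\ell(\kappa r)i_\ell(\kappa r')Y_{\ell m}(\omega)\overline{Y_{\ell m}(\omega')}.$$
Subtract the resulting series for $A_0$ from (16). By (12) and (17),
$$|A-A_0|\lesssim\kappa^3\varpi(r')\log(2+r+r')\sum_\ell(2\ell+1)\mathcal I_\ell(r)\mathcal I_\ell(r').$$
At antipodal points the addition formula gives $\sum(2\ell+1)i_\ell(z)i_\ell(z')=i_0(z+z')$. This proves the absolute convergence of (16), and it proves (15) for $i=0$.

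It remains to treat $1\le i\le j$. The derivatives of $A_0$ are bounded by the right side of (15). For $r\le2R_1$ the same holds for the derivatives of $A$. This follows from (11), together with $\|S_{\ell m}\|_{C^j}\lesssim\nu^{j+2}$ and $S_{00}=Y_{00}+O(\kappa^2)$ in $C^j$.

For $r\ge2R_1$, the operator $\rho^{-2}P$ is uniformly elliptic in $x$, and it annihilates $A$. The function $\rho^{-2}PA_0$ and its derivatives are bounded by the right side of (15). Interior elliptic estimates on unit balls complete the proof. ∎

## 7. Estimates below the Real Axis

From now on $\gamma$ is fixed, and constants may depend on it. Let $\operatorname{Im}\sigma=-\gamma$. By complex conjugation it suffices to consider $\sigma=|\sigma|e^{-i\vartheta}$ with $0<\vartheta\le\pi/2$. Note that $\vartheta|\sigma|\sim1$.

### 7.1 The Radial Equation

Let $S$ be a unit vector in the domain of $B$, with azimuthal number $m$. Then
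$$\langle BS,S\rangle=L+a^2\sigma^2c,\qquad L=\|\nabla S\|^2,\qquad c=\|S\sin\theta\|^2\le1,$$
and $Lc\ge m^2$ by Cauchy–Schwarz. Let $\mathcal W$ be the set of these values, that is, the numerical range of $B$.

For $\lambda\in\mathcal W$ we now put
$$\nu^2=\lambda+\tfrac14,\qquad\alpha=am\sigma/\nu^2,\qquad\beta=a^2m^2/\nu^2,\qquad z=\sigma\varrho .$$
Since $\gamma$ is small,
$$\operatorname{Re}\nu^2\ge L+a^2c|\sigma|^2+\tfrac18,\qquad|\operatorname{Im}\nu^2|\le2a^2c\gamma|\sigma| .$$
It follows that $|\arg\nu^2|\le\min(2\vartheta,\pi/4)$, that $|\alpha|\le\frac12$ and $|\beta|\le a^2$, and that $\operatorname{Im}\alpha$ and $\operatorname{Im}\beta$ are $O(\vartheta)$.

With this choice the first term of $Q$ in (3) is exactly $\nu^2$. Hence
$$Q=\operatorname{Re}\nu^2-z^2+e,\qquad|e|\lesssim|\sigma|^2X,\qquad Q_\xi=-2z^2(1+O(X^{-1})).\tag{18}$$
Because $b_1$ and $b_2$ are real for real arguments, we also have
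$$|\operatorname{Im}e|\lesssim\vartheta|\sigma|^2X\qquad\text{if }|\operatorname{Im}\xi|\le2\vartheta.\tag{19}$$

We will transport solutions with the following inequality, which remains valid at turning points.

**Proposition 8.** *Suppose $w''=Vw$ on a real interval, with $V$ complex, and let $\mathcal E=|w'|^2+(1+|V|)|w|^2$. Taking the square root with nonnegative real part, we have*
$$|\mathcal E'|\le\Big(2\operatorname{Re}\sqrt V+1+\frac{|V'|}{1+|V|}\Big)\mathcal E .$$

*Proof.* We compute $\mathcal E'=2\operatorname{Re}\big((V+|V|+1)w\overline{w'}\big)+|V|'|w|^2$. Now use $|V+|V||=2|V|^{1/2}\operatorname{Re}\sqrt V$. ∎

Choose $\Lambda$ large and then $R_2\gg\Lambda$. Let $\psi_D$ be the solution of (1) for which $w_D=p\psi_D$ satisfies $w_D=0$ and $\partial_\xi w_D=1$ at the point
$$\xi_*=\log R_2+i\vartheta+\frac{i\Lambda\vartheta}{R_2+\nu/|\sigma|}.$$
This solution is holomorphic in $\lambda$ near $\mathcal W$. Put $R_3=20R_2$, and define the symmetric kernel $\Gamma_\lambda$ by
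$$\Gamma_\lambda(r,r')=\frac{\psi_D(r')u(r)}{W(\psi_D,u)},\qquad R_3\le r'\le r .$$

**Proposition 9.** *For $\lambda\in\mathcal W$ the denominator does not vanish, and*
$$|\Gamma_\lambda|+|\partial_r\Gamma_\lambda|+|\partial_{r'}\Gamma_\lambda|\le C(\langle\sigma\rangle\langle\lambda\rangle rr')^Ce^{\gamma(r+r')}.$$

*Proof.* Let $X_t=R_2+|\nu|/|\sigma|$, and write $\xi_*=y_0+i(\vartheta+\delta)$. Then
$$\frac{\Lambda\vartheta}{2X_t}\le\delta\le\frac{2\Lambda\vartheta}{X_t}\le\vartheta,\qquad \frac{R_2}2\le e^{y_0}\le2R_2 .$$

*Step 1: Coercivity on a ray.* Consider the ray $\xi=y+i(\vartheta+\delta)$, $y\ge y_0$. There $z=|\sigma|Xe^{i\delta}$, so (18) and (19) give
$$\operatorname{Re}(ie^{-i\delta}Q)=(\operatorname{Re}\nu^2+|\sigma|^2X^2)\sin\delta+O(\vartheta|\sigma|^2X).$$
We have $\operatorname{Re}\nu^2+|\sigma|^2X^2\ge\frac14|\sigma|^2XX_t$. For large $\Lambda$, the error is therefore at most half of the main term. Hence
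$$\operatorname{Re}\Big(ie^{-i\delta}\int|w_y|^2+Q|w|^2\,dy\Big)\gtrsim\delta\|w\|_{H^1_y}^2 .$$

By (2), $w_\infty=pu$ decays rapidly along the ray. Coercivity therefore shows that $W=W(w_D,w_\infty)\ne0$. Applied to the Dirichlet Green's function on the ray, and combined with $H^1\subset L^\infty$, it gives
$$|w_D(y')w_\infty(y)|\lesssim\delta^{-1}|W|\qquad(y_0\le y'\le y).$$
Here $\delta^{-1}\lesssim|\sigma|X_t$.

By Taylor's formula on $[y'-1,y']$ and $[y,y+1]$, the same bound holds for the Cauchy data of both factors when $y'\ge y_0+1$. The cost is a fixed power of $\langle\sigma\rangle\langle\lambda\rangle e^y$.

*Step 2: Return to the real axis.* Let $r\ge R_3$ be real. Then $X(r)=r+O(1)$ increases with $r$, and $\operatorname{Im}\xi(r)=O(\vartheta/r)$. Put $X'=\min(X(r),10X_t)$, so that $\log X'\ge y_0+1$. Start on the ray at $y=\log X'$, and move to $\xi(r)$ along three segments:

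- (i) vertically to $\operatorname{Im}\xi=\vartheta$;
- (ii) horizontally to $X=X(r)$;
- (iii) vertically to $\xi(r)$.

We apply Proposition 8, with $V=Q$ on the horizontal segment and $V=-Q$ on the vertical ones.

On a vertical segment, $V=\tilde z^2-\operatorname{Re}\nu^2$ with $\tilde z=z+O(|\sigma|)$. Since $\operatorname{Re}\nu^2\ge0$,
$$(\operatorname{Re}\sqrt V)^2=\tfrac12(|V|+\operatorname{Re}V)\le(\operatorname{Re}\tilde z)^2 .$$
So $\int\operatorname{Re}\sqrt V$ over (i) is $O(|\sigma|X_t\delta)=O(1)$. Over (iii) it is at most
$$|\sigma|X(r)\sin\vartheta+O(\vartheta|\sigma|)=\gamma r+O(1).$$

Segment (ii) occurs only where $X\ge10X_t$, and $z$ is real on it. There $-\operatorname{Re}V\ge z^2/2$, and $|\operatorname{Im}V|\lesssim z$ by (19). Hence $\operatorname{Re}\sqrt V\lesssim1$ and $|V'|\lesssim|V|$ on (ii), which has length $O(\log r)$.

Finally, by (18), the vertical segments split into a bounded number of pieces on each of which $\arg V'$ varies by less than $\pi/3$. On such a piece, for some constant angle $\varphi_0$, the function $\operatorname{Re}(e^{i\varphi_0}V)$ has derivative at least $|V'|/2$. Therefore
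$$\int\frac{|V'|}{1+|V|}\lesssim\log(2+\sup|V|).$$

Altogether, the Cauchy data of any solution grow along the path by at most $C(\langle\sigma\rangle\langle\lambda\rangle r)^Ce^{\gamma r}$. We apply this to $w_\infty$ with endpoint $r$, and to $w_D$ with endpoint $r'\le r$. The two starting points on the ray are ordered as Step 1 requires. ∎

### 7.2 Estimates for the Resolvent

**Proposition 10.** *There is $k'$ such that the following holds for $\operatorname{Im}\sigma=-\gamma$, for every $r_0\ge r_+$, and for every smooth $f$ supported in $\{r\le R\}$:*
$$\|\mathcal R(\sigma)f\|_{H^{j+2}(r_0\le r\le r_0+1)}\le C(\langle\sigma\rangle\langle r_0\rangle\langle R\rangle)^Ce^{\gamma(r_0+R)}\|f\|_{H^{k'}} .$$

*Proof.* Up to powers of $r$, the Sobolev norms may be built from $\partial_r$ and $\Delta_{\mathbb S^2}$. Different $m$ are then orthogonal. Since $\Pi_n\to1$, it suffices to prove a bound, uniform in $m$ and $n$, for $f$ with values in the range of $\Pi_n$.

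Crouzeix's theorem [Cr] states that $\|g(T)\|\le12\sup|g|$ for every matrix $T$. Here $g$ is holomorphic near the numerical range of $T$, and the supremum is over that range. The numerical range of $B$ restricted to the range of $\Pi_n$ lies in $\mathcal W$. We apply the theorem to $(1+\lambda)^{-N}\Gamma_\lambda(r,r')$, with $N$ large, and obtain
$$\|\Gamma_B(r,r')v\|_{L^2(\mathbb S^2)}\le C(\langle\sigma\rangle rr')^Ce^{\gamma(r+r')}\|(1+B)^Nv\|_{L^2(\mathbb S^2)}.$$
The same bound holds for $\partial_r\Gamma_B$.

For $f$ supported in $\{r>R_3\}$, let $\Gamma f=\int\Gamma_B(r,r')f(r')\,dr'$. Then $P\Gamma f=f$ for $r>R_3$. We control angular derivatives of $\Gamma f$ by commuting with $B$, and higher radial derivatives by the equation. The graph norm of $B^N$ is equivalent to the $H^{2N}(\mathbb S^2)$ norm up to powers of $\langle\sigma\rangle$. So $\Gamma$ satisfies the asserted estimate, with any fixed number of derivatives on the left.

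Let $\chi$ rise from $0$ to $1$ on $[R_3+1,R_3+2]$, and let $\tilde\chi$ do so on $[R_3+2,R_3+3]$. By Proposition 2.3,
$$\mathcal Rf=\chi\Gamma(\tilde\chi f)+v,\qquad v=\mathcal Rg,\qquad g=(1-\tilde\chi)f-[P,\chi]\Gamma(\tilde\chi f).$$
The function $g$ is supported in the fixed set $\{r\le R_3+3\}$. Its Sobolev norms are bounded by $C(\langle\sigma\rangle\langle R\rangle)^Ce^{\gamma R}\|f\|_{H^{k'}}$.

Proposition 1 gives a bound of the same form for $v$ on $\{r\le R_3+4\}$. (We may assume that $\gamma$ was chosen for the number of derivatives needed here, because the exponent $C$ in Proposition 9 only affects how many powers of $B$ we commute with, and $\mathcal R$ commutes with $B$.)

Finally, $\chi v$ vanishes near $R_3$ and satisfies the outgoing condition of Proposition 2.2. Variation of constants therefore gives
$$\chi v=\Gamma(\chi g+[P,\chi]v).$$
The source on the right is supported in a fixed compact set, so this last step contributes only the factor $e^{\gamma r_0}$ and polynomial losses. ∎

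## 8. Uniform Decay for the Linear Homogeneous Wave Equation

*Proof of Main Theorem.* Let $\chi(t^*)$ be smooth, equal to $0$ for $t^*\le0$ and to $1$ for $t^*\ge1$. Put $F=-\Box_{g_K}(\chi\Phi)$. It is supported in $\{0\le t^*\le1,\ r\le R+C\}$.

Decompose the data by a uniform partition of unity subordinate to unit balls with centers $x_l$. Let $F_l$ and $q_l$ be the corresponding parts of $F$ and $q$. Each $F_l$ is supported within a bounded distance of $x_l$. For any fixed $N$ and for $k$ large, local energy estimates and Sobolev embedding give
$$\sum_l\big(\|F_l\|_{C^N}+|q_l|(\Sigma_0)\big)\lesssim E_k .\tag{20}$$
By the divergence theorem and conservation of charge,
$$\int F_l\,d\mathrm{vol}=q_l(\Sigma_0).\tag{21}$$

The solution $\Phi$ is bounded, so the Fourier transform of $\chi\Phi$ in $t^*$ is holomorphic for $\operatorname{Im}\sigma>0$. There it equals $\mathcal R(\sigma)(\rho^2\hat F)$. We invert it on the line $\operatorname{Im}\sigma=\gamma$.

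By Proposition 1 and the rapid decay of $\hat F$, we may move the contour to the two half-lines $\operatorname{Im}\sigma=-\gamma$, joined around the cut. The resolvent is bounded near $\sigma=0$, so that point contributes nothing. For $\tau\ge2$ we obtain
$$\Phi(\tau,x)=\int T(\tau-t',x,x')F(t',x')\,d\mathrm{vol}+\Phi_{\rm line}(\tau,x),\qquad T(\tau,x,x')=\int_0^\gamma e^{-\kappa\tau}A(\kappa;x,x')\,d\kappa .$$

By Proposition 10, (20) and Sobolev embedding,
$$\sum_{i\le j}|D^i\Phi_{\rm line}|\lesssim\tau^Ce^{-\gamma s}E_k\lesssim\tau^{-4}E_k ,$$
provided that $C_0$ is large.

We next compare $T$ with $G$. On the support of $F$, the factor $((2+r)(2+r'))^\eta$ in (15) is at most $e^{C\kappa\log\tau}$. For large $C_0$ we have
$$\tau-t'-C\log\tau-(r+r'+2C_1)\ge s/2 .$$
We apply (5) with $n=3$, at the time $\tau-t'-C\log\tau$. The part of the integral (4) with $\kappa\ge\gamma$ is $O(e^{-\gamma s/2})=O(\tau^{-4})$, and so are its derivatives. Time derivatives only produce factors of $\kappa$. Hence
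$$\sum_{i\le j}|D^i(T-G)(\tau-t',x,x')|\lesssim\varpi(r')\log(2+r+R)\,\tau^{-1}s^{-3}.$$
The weight $\varpi$ is locally integrable, so (20) gives $\int\varpi|F|\,d\mathrm{vol}\lesssim E_k$.

By (4) and (5), we have $|G|\lesssim\tau^{-1}s^{-2}$. Every derivative of $G$ of positive order, in any of its variables, is $O(\tau^{-1}s^{-3})$. We may therefore replace $G(\tau-t',x,x')$ by $G(\tau,x,x_l)$ on the support of $F_l$, and do the same on the support of $q_l$. By (20), the total error is $O(E_k\tau^{-1}s^{-3})$. Now (21) proves statement 2.

Statement 1 follows from statement 2, since $|D^i\Phi_\sharp|\lesssim E_k\tau^{-1}s^{-2}$ and $\log(2+r+R)\lesssim s$.

For statement 3, let $\Phi_0=0$. Let $\Phi_1\ge0$ be a fixed bump of radius $1$, centered at $-(R-1)\omega$. Then $q\ge0$ and $q(\Sigma_0)\sim E_k\sim1$. For $x=r\omega$ and $x'$ in the support of $q$, we have $s\le\tau-|x-x'|\le s+2$. Thus
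$$-\Phi_\sharp\sim\tau^{-1}s^{-2}.$$
After increasing $C_0$, the error in statement 2 is at most half of this. ∎

*Proof of Corollary 3.* Let $\mathcal N$ denote the weighted norm on the right side. Split the data smoothly into a part supported in $\{r\le\tau/2\}$ and a part supported in $\{r\ge\tau/4\}$.

The second part has $H^k$ norm $O(\tau^{-b}\mathcal N)$, and the boundedness theorem of [DRSR] applies to it. For the first part, Cauchy–Schwarz gives $E_k\lesssim\tau^{3-b}\mathcal N$. The Main Theorem applies to it with $R=\tau/2$ and $s\ge\tau/4$. ∎

## 9. Discussion

When $s$ is comparable to $\tau$, the kernel $G$ has size $\tau^{-3}$ and the error is $O(\tau^{-4}\log\tau)$. When $s\ll\tau$ and both points are far away, $G$ is largest if the black hole lies between source and observer. This is the configuration in statement 3. In other directions $G$ may be smaller than our error term, and the theorem then gives only an upper bound.

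The condition $s\ge C_0\log\tau$ absorbs the polynomial losses in Proposition 10 and the difference between $r$ and the tortoise coordinate $r^*$. We have not shown that it can be replaced by $\tau-r^*-R^*\ge1$. In particular, our region does not reach null infinity at a fixed retarded time. For fixed $R$, that regime is covered by [H1] and [AAG].

Our proof uses exact stationarity and separability. Unlike the vector field arguments of [L] and [MTT], it does not extend directly to dynamical spacetimes.
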